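\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathcal R}
\newcommand{\rBM}{r_{\mathrm{BM}}}
\title[Uniqueness and its failure after inelastic collapse]
{Almost everywhere uniqueness and its failure after inelastic collapse on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Inelastic collapse, granular gas, multiple collisions, well-posedness, periodic collision sequences}
\subjclass[2020]{70F35, 34A36, 37N05, 82C22}
\begin{document}
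\begin{abstract}
We study identical point particles on a line with restitution coefficient $r$, continued through inelastic collapse by resolving multiple contacts into binary collisions in any order. For $r\le\sqrt5-2$ and any number of particles, almost every initial datum has a unique global solution, and this solution is stable. The statement is false for general $r$. There are coefficients arbitrarily close to one for which every datum in an open set has at least two solutions. The counterexample uses a stable collapse of $N$ particles with $N(1-r)\to2\pi$, at coefficients strictly above the Bernu--Mazighi value.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}
Let $N$ identical point particles move on a line, with positions $x$ in the cone $K=\{x_1\le\dots\le x_N\}$ and velocities $v\in\R^N$. Fix $0<r<1$ and put
\[
 \eps=\frac{1-r}2,\qquad c=\frac{1+r}2,\qquad g_i(u)=u_i-u_{i+1},
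\]
so that $c+\eps=1$ and $c^2-\eps^2=r$. The particles move freely between collisions. A collision of the particles $i$ and $i+1$ replaces $v$ by
\begin{equation}\label{law}
 T_iv=v-c\,g_i(v)(e_i-e_{i+1}).
\end{equation}
It multiplies $g_i$ by $-r$ and adds $cg_i$ to $g_{i\pm1}$.

For elastic hard spheres, Alexander \cite{Al} proved that the binary law determines the motion for all time and almost every datum. For $r<1$, infinitely many collisions can occur in finite time \cite{SK,BM,MY}. This \emph{inelastic collapse} leaves a cluster of particles with a common position and velocity. The next impact on the cluster is a multiple collision, and it cannot be avoided by discarding a null set of data. The well-posedness of the dynamics is recorded as open by Dolmaire and H\"ubner-Rosenau \cite[Section 1.3]{DH}, and Castorrini and Dolmaire \cite[Section 2.1]{CD} point to this impact as the obstruction. The question is whether \eqref{law} still determines the motion for almost every datum.

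We impose no additional impact law. Let $F_iu=T_iu$ if $g_i(u)>0$, and $F_iu=u$ otherwise. For a set $I$ of indices, let $\RR_I(u)$ be the closure of the set of all vectors $F_{i_m}\cdots F_{i_1}u$ with $m\ge0$ and $i_1,\dots,i_m\in I$. A \emph{solution} with datum $(x^0,v^0)\in K\times\R^N$ is a curve in $K$ of the form
\begin{equation}\label{sol}
 x(t)=x^0+\int_0^tv(t')\dd t',\qquad v(t)=v^0-\sum_i\mu_i([0,t])(e_i-e_{i+1}),
\end{equation}
where $\mu_i\ge0$ is a locally finite measure supported in $\{t:x_i(t)=x_{i+1}(t)\}$, and
\begin{equation}\label{jump}
 v(t)\in\RR_{I(t)}(v(t-)),\qquad I(t)=\{i:x_i(t)=x_{i+1}(t)\},\qquad t\ge0 .
\end{equation}
Here $v(0-)=v^0$. Thus particles in contact collide in pairs, in any order and possibly infinitely often. Up to the first collapse or multiple contact this is the usual dynamics. We write
\[
 \rBM(N)=\frac{1-\sin(\pi/N)}{1+\sin(\pi/N)}
\]
for the threshold of the collapse found by Bernu and Mazighi \cite{BM}; see also \cite{MY,BC}.

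\begin{theorem}\label{main}
Every datum has a solution on $[0,\infty)$.

\smallskip\noindent\textup{(i)} Let $r\le\sqrt5-2$ and let $N$ be arbitrary. For Lebesgue almost every datum the solution is unique. If a sequence of data converges to such a datum, then the positions of any corresponding solutions converge locally uniformly in time.

\smallskip\noindent\textup{(ii)} For every sufficiently large $N\equiv2\pmod4$ there is a nonempty open interval
\[
 \mathcal I_N\subset(\rBM(N),1),\qquad N(1-r)=2\pi+O(N^{-1})\quad\text{for }r\in\mathcal I_N,
\]
with the following properties. For every $r\in\mathcal I_N$, a nonempty open set of data leads to the collapse of all $N$ particles into one cluster. For every transcendental $r\in\mathcal I_N$ and any number of particles greater than $N$, there is a nonempty open set of data each of which has at least two solutions.
\end{theorem}

The analogue of Alexander's theorem is therefore false on the line, although it holds for strong inelasticity. The range in (i) contains all the coefficients at which stable collapse of three or four particles was found in \cite{CGM,CDKK}. We do not determine the full set of pairs $(r,N)$ for which uniqueness holds almost everywhere. The intervals in (ii) are short, and we do not compute the first admissible $N$.

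For example, let three particles meet with velocities $(1,0,-1)$, and take $r=1/2$. They leave with velocities $(-23,3,20)/64$ if the left pair collides first, and $(-20,-3,23)/64$ otherwise. Such meetings of free particles occur only for a null set of data. Part (ii) produces an ambiguity of this kind on an open set. In the range of (i), a particle of velocity $1$ that strikes four particles at rest is absorbed, and all five leave with velocity $1/5$ whatever the order.

\subsection*{Method of proof and related results}
The label $y=x-tv$ is conserved during free motion. At a collision $T_ix=x$, so the label changes by the same linear map as the velocity. At a collapse both are averaged over the new cluster. This leads to the representation
\begin{equation}\label{rep}
 v(t)=Av^0,\qquad x(t)=A(x^0+tv^0),
\end{equation}
with $A$ in a countable set of matrices. For $r\le\sqrt5-2$, an invariant cone for the cumulative momentum shows that a cluster absorbs whatever strikes it. The representation \eqref{rep} then holds for all time and excludes every other multiple contact outside a null set. The linear action on the plane spanned by positions and velocities was used for four particles in \cite{DH,CD}. The formulation \eqref{sol} follows Moreau \cite{Mo}, and the resolution of a multiple impact into binary ones is classical in mechanics \cite{Iv}.

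For (ii) we need a cluster that forms stably and is too small to absorb a particle. A fast particle crosses $N$ particles at rest and leaves with the fraction $c^N$ of its velocity. This computation underlies the estimate $N\approx\eps^{-1}\log(1/\eps)$ of McNamara and Young \cite{MY} for the onset of collapse. On the smaller scale $\eps^{-1}$, Benedetto and Caglioti \cite{BC} excluded collapse for $\eps N\lesssim\log2$ and gave collapsing solutions for $\eps N\gtrsim\pi$; see also \cite{CKZ}. Stability of these symmetric solutions is not known, and \cite[Section 1.3]{DH} reports no stable example with five or more particles. We bind the particles in pairs. Two pairs cross each other, and then each pair collides internally. This is a spatially periodic version of a stable four-particle sequence of Cipra, Dini, Kennedy and Kolan \cite{CDKK}, and we follow them in deducing stability from the dominant eigenvalues of the period. The internal collisions create a spectral gap of order at least $N^{-7}$, which we obtain from an exact factorization of the dispersion relation.

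The facts on collision sequences are collected in Section~\ref{lemmas}. Section~\ref{unique} proves part (i) of Theorem~\ref{main}, and Section~\ref{failure} proves part (ii). Existence and compactness of solutions are in Appendix~\ref{construction}. The spectral computation is in Appendix~\ref{spectrum}.

\section{Collision identities}\label{lemmas}
Write $P_i(u)=u_1+\dots+u_i$, with $P_0=0$. An \emph{outcome} of $u$ for the index set $I$ is a vector of $\RR_I(u)$ with $g_i\le0$ for all $i\in I$. If $I$ is not mentioned, it consists of all indices. Norms are Euclidean.

\begin{lemma}[Limits of collision sequences]\label{limits}
The relation $u'\in\RR_I(u)$ is closed and transitive. It implies $|u'|\le|u|$, $P_i(u')\le P_i(u)$, equality of the total sums, and $\min u\le u'_i\le\max u$. If every index of $I$ occurs infinitely often in a sequence $i_1,i_2,\dots\in I$, then $F_{i_m}\cdots F_{i_1}u$ converges to an outcome for $I$.
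\end{lemma}
\begin{proof}
The map $F_i$ changes only the component along $e_i-e_{i+1}$, by a continuous function with slopes $1$ and $-r$. It is therefore $1$-Lipschitz and fixes zero. This gives closedness, transitivity and the bound on the norm. The two new velocities are convex combinations of the old ones. The only partial sum that changes is $P_i$, which decreases by $c\,g_i(u)_+$. Along any sequence the partial sums are thus monotone and bounded, and the vectors converge. The limit is fixed by each $F_i$ that is used infinitely often.
\end{proof}

\begin{lemma}[Free motion after each time]\label{free}
For every solution and every $t\ge0$, the velocity is constant on some interval $[t,t+h)$. The measures $\mu_i$ are purely atomic, and their atoms form a well-ordered set.
\end{lemma}
\begin{proof}
We have $\mathrm d|v|^2=(v(t)+v(t-))\cdot\mathrm dv$. The atoms of this measure are nonpositive by Lemma~\ref{limits}. The diffuse part of $\mu_i$ is carried by positive contact times at which $v$ is continuous. There $g_i(x)$ is differentiable and maximal, so $g_i(v)=0$. Hence $|v|$ is nonincreasing.

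Since $x$ stays in $K$, we have $g_i(v(t))\le0$ for $i\in I(t)$. For $t'$ slightly larger than $t$, contact is possible only at indices with $g_i(v(t))=0$. By \eqref{sol}, $v(t')-v(t)$ is then orthogonal to $v(t)$, and $|v(t')|\le|v(t)|$ forces $v(t')=v(t)$. Consequently the union of the supports contains no infinite decreasing sequence. It is well ordered, and therefore countable.
\end{proof}

\begin{lemma}[Realization of a collision word]\label{realize}
Let every index occur infinitely often in $i_1,i_2,\dots$. Given $v^0,y^0\in\R^N$, put $v^m=T_{i_m}v^{m-1}$ and $y^m=T_{i_m}y^{m-1}$. Suppose that $g_{i_m}(v^{m-1})>0$ for all $m$ and that the numbers
\begin{equation}\label{times}
 t_m=-g_{i_m}(y^{m-1})/g_{i_m}(v^{m-1})
\end{equation}
converge to $t_*<\infty$ and satisfy $t_m<t_{m'}$ whenever $m<m'$ and $|i_m-i_{m'}|\le1$. Let $\bar t<t_*$ exceed the time of the first occurrence of every index. Then the lines $y^m_j+tv^m_j$ form a trajectory on $[\bar t,t_*)$ with only binary collisions, and all the particles collapse into one cluster at $t_*$.
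\end{lemma}
\begin{proof}
The line of particle $j$ changes at the letters $j-1$ and $j$, whose times increase. Since $T_{i_m}$ fixes $y^{m-1}+t_mv^{m-1}$, the successive lines form a continuous path. Between two consecutive occurrences of $i$, the gap $x_{i+1}-x_i$ is concave, because each collision at $i\pm1$ reduces its slope. It vanishes at both ends and starts with positive slope, so it is positive in between. Adjacent indices never have equal times, so all collisions are binary. The velocities converge at $t_*$ by monotonicity of the $P_i$. Each gap vanishes, and each $g_i(v)$ changes sign, at times tending to $t_*$. The limiting positions and velocities are therefore common to all particles.
\end{proof}

\section{Uniqueness for almost every datum}\label{unique}
Throughout this section $r\le\sqrt5-2$. Put $k_0=3$ if $r\le7-4\sqrt3$, and $k_0=4$ otherwise. Fewer than $k_0$ particles cannot collide infinitely often among themselves \cite{MY,CGM}. Indeed, two particles collide at most once. For three, the collisions alternate and their relative speeds satisfy $d_{m+1}=cd_m-rd_{m-1}$. When $r>7-4\sqrt3$ we have $c^2<4r$, and no solution of this recurrence stays positive.

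\subsection{Absorption by a cluster}
\begin{proposition}\label{absorb}
Let $k>k_0$ and $u_1\ge\dots\ge u_k$. The only outcome of $u$ is the constant vector with the same mean.
\end{proposition}
\begin{proof}
Subtract the mean, so that $P_0=P_k=0$. A collision at $i$ replaces $P_i$ by the smaller number
\[
 P_i'=c(P_{i-1}+P_{i+1})-rP_i .
\]
Put $a_2=c$, $a_i=r/c$ for $3\le i\le k-2$, $a_{k-1}=\eps^2/c$ and $a_k=0$. Consider the closed cone on which all $P_i$ are nonnegative and
\begin{equation}\label{cone}
 P_i\ge a_iP_{i-1},\qquad P_{k-i}\ge a_iP_{k-i+1},\qquad 2\le i\le k-1 .
\end{equation}
The partial sums of $u$ are concave in $i$, so they are nonnegative and $P_i\ge\frac{k-i}{k-i+1}P_{i-1}$, with the symmetric bound on the other side. Since $r/c\le c<2/3$ and $\eps^2/c\le1/2$, the cone contains $u$.

We check that a collision at $i$ preserves the cone. The inequalities with $P_i$ on the right persist. By symmetry it suffices to prove $P_i'\ge a_iP_{i-1}$ for $2\le i\le k-1$; nonnegativity then follows as well. The bounds $P_{i+1}\ge a_{i+1}P_i$ and $P_{i-1}\ge a_{k+1-i}P_i$ give
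\[
 P_i'\ge\Big(c-\frac{(r-ca_{i+1})_+}{a_{k+1-i}}\Big)P_{i-1}.
\]
The factor equals $c$ for $i\le k-3$, and it equals $c-r/c=a_{k-1}$ for $i=k-1$. Let $i=k-2$. If $k=4$, then $r\le7-4\sqrt3$, so $r\le\eps^2$ and the factor is $c$. If $k\ge5$, we need $(r-\eps^2)_+c^2\le r\eps^2$. With $\chi=\eps^2/r$ this reads $1-\chi^2\le\chi$. Since $r+r^{-1}=2+4\chi$, it is equivalent to $r\le\sqrt5-2$.

Every outcome therefore has nonnegative partial sums. It is also nondecreasing with sum zero, so it vanishes.
\end{proof}

\subsection{The labels after collapse}
A set $B$ of indices divides the particles into blocks, with $i$ and $i+1$ in the same block when $i\in B$. Let $E_B=\{u:g_i(u)=0\text{ for }i\in B\}$, and let $\Pi_B$ be the orthogonal projection onto $E_B$. Call $B$ \emph{admissible} if every block has either one particle or at least $k_0$ particles.

Let $\mathcal A$ be the countable set of finite products of the $T_i$ and the $\Pi_B$. Outside a null set, a datum satisfies the following two conditions for all $A\in\mathcal A$:
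\begin{equation}\label{generic}
\begin{aligned}
 g_i(Av^0)&\ne0&&\text{if }g_i\circ A\ne0,\\
 g_i(Ax^0)g_j(Av^0)&\ne g_j(Ax^0)g_i(Av^0)&&\text{if $g_i\circ A$ and $g_j\circ A$ are independent}.
\end{aligned}
\end{equation}
Fix such a datum and any solution. We say that the state at $t$ is \emph{regular} if \eqref{rep} holds for some $A\in\mathcal A$ whose range is $E_B$ with $B$ admissible. The same definition applies at $t-$. By \eqref{generic}, the set $B=B(t)$ is then $\{i:g_i(v(t))=0\}$.

\begin{lemma}\label{step}
If the state at $t-$ is regular, then so is the state at $t$, and $v(t)$ is determined by $x(t)$ and $v(t-)$. Either there is no jump, or two single particles collide once, or two adjacent blocks merge.
\end{lemma}
\begin{proof}
The forms $g_i\circ A$ with $i\notin B$ are independent, because $A$ maps onto $E_B$. By \eqref{generic}, at most one of them vanishes at $x^0+tv^0$. Thus at most two blocks are in contact. If none are, or if they do not approach, every $F_i$ with $i\in I(t)$ fixes $v(t-)$. If two single particles approach, then $v(t)=T_iv(t-)$. This map fixes $x(t)$ and maps $E_B$ onto itself, so we replace $A$ by $T_iA$. Otherwise the two blocks contain more than $k_0$ particles, with nonincreasing velocities. Proposition~\ref{absorb} gives $v(t)=\Pi_{B\cup\{i\}}v(t-)$, and we replace $A$ by $\Pi_{B\cup\{i\}}A$.
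\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,\textup{(i)}]
We claim that all states and all left limits are regular and that $B$ is nondecreasing along them. The state at $0-$ is regular, with $A$ the identity. By Lemmas~\ref{step} and \ref{free}, it suffices to show that if the claim holds before a time $t>0$, then it extends to $t-$.

Let $B'$ be the set of indices $i$ for which the atoms of $\mu_i$ accumulate at $t$ from the left. Choose $t'<t$ such that $B$ is constant on $[t',t)$ and only the $\mu_i$ with $i\in B'$ charge $(t',t)$. By Lemma~\ref{step}, all jumps in $(t',t)$ are collisions of single particles. For $i\in B'$ the gap vanishes and $g_i(v)$ changes sign at times tending to $t$. Hence $x(t)$ and $v(t-)$ belong to $E_{B\cup B'}$, and so does $y(t-)$, where $y=x-tv$. Since $\mathrm dy=-t\dd v$, the increments of $v$ and $y$ over $(t',t)$ are orthogonal to this space. Therefore
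\[
 v(t-)=\Pi_{B\cup B'}v(t'),\qquad y(t-)=\Pi_{B\cup B'}y(t').
\]
This is \eqref{rep} with the matrix $\Pi_{B\cup B'}A$, whose range is $E_{B\cup B'}$. A block of $B\cup B'$ with more than one and fewer than $k_0$ particles would consist of single particles of $B$. They would collide infinitely often in $(t',t)$, with each other only. The collisions are well ordered, so this contradicts the choice of $k_0$. Thus $B\cup B'$ is admissible and the claim follows.

Two solutions that agree on $[0,t)$ now agree at $t$ by Lemma~\ref{step}, and slightly beyond $t$ by Lemma~\ref{free}. This proves uniqueness. The convergence assertion follows from Proposition~\ref{exist}.
\end{proof}

\section{Stable collapse and loss of uniqueness}\label{failure}
Let $N=2n$ with $n$ odd and large. The $i$-th \emph{pair} consists of the particles $2i-1$ and $2i$. In the product
\[
 X_j=(T_{2j-1}T_{2j+1}T_{2j})^2
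\]
the first four collisions make the pairs $j$ and $j+1$ cross, and the last two are internal collisions of these pairs. Put
\[
 X=X_1X_3\cdots X_{n-2},\qquad (Ju)_i=-u_{N+1-i},\qquad M=JX .
\]
We have $g_{N-i}\circ J=g_i$ and $JXJ=X_2X_4\cdots X_{n-1}$. Our collision word consists of the \emph{layers} $X,JXJ,X,\dots$. After $\ell$ layers a vector $u$ has become $J^\ell M^\ell u$. We work in the frame of the centre of mass, so that $M$ acts on the vectors of sum zero.

Write $s_j=\sin(j\pi/n)$. All asymptotic notation refers to $n\to\infty$ and is uniform in the indices and in $r$. The following statement is proved in Appendix~\ref{spectrum}.

\begin{proposition}\label{spec}
For large odd $n$ there is a nonempty open interval $\mathcal I_N\subset(\rBM(N),1)$ on which $\eps N=\pi+O(\eps)$ and the following holds. The map $M$ has simple eigenvalues $\lambda_1>\lambda_2>0$, both equal to $r+O(\eps^2)$, and its other eigenvalues have modulus less than $\lambda_2$. There are real eigenvectors $V_1,V_2$ such that, with
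\[
 \tau(g)=\frac{\log(g(V_1)/g(V_2))}{\log(\lambda_1/\lambda_2)},
\]
we have, for $\nu=1,2$ and odd $j<n$,
\begin{equation}\label{outer}
 g_{2j}(V_\nu)=2s_j(1+o(1)),\qquad \tau(g_{2j})=o(1).
\end{equation}
For $1\le i\le n$, let $j$ be the odd and $j'$ the even element of $\{i-1,i\}$. Then
\begin{equation}\label{inner}
 g_{2i-1}(V_\nu)=-\eps^2(s_j+s_{j'})(1+o(1)),\qquad
 \tau(g_{2i-1})=-\frac{s_j-\vartheta_is_1}{s_j+s_{j'}}+o(1),\qquad|\vartheta_i|\le0.9 .
\end{equation}
\end{proposition}

\subsection{The collision times}
\begin{proposition}\label{stable}
For large odd $n$ and $r\in\mathcal I_N$, a nonempty open set of data leads to the collapse of all $N$ particles, with only binary collisions before the collapse.
\end{proposition}
\begin{proof}
We first verify the hypotheses of Lemma~\ref{realize} for $v^0=V_1$ and $y^0=V_2$. Put $h=\log(\lambda_1/\lambda_2)=o(1)$. Each layer is the mirror image of the preceding one, with the times \eqref{times} multiplied by $e^{-h}$. We may thus extend the word to the past and examine a single factor $X_j$ of the layer $X$.

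Let $t_0,t_L,t_R,t_M$ be the times of its first four collisions, at the indices $2j,2j-1,2j+1,2j$, and let $d_0,d_L,d_R,d_M$ be their relative speeds. For either of the two pairs, let $t^-$ be the time of its last internal collision before $X_j$, and $t^+$ the time of its internal collision in $X_j$. We must show that all relative speeds are positive and that
\begin{equation}\label{order}
 t^-<t_0<t_L,t_R<t_M<t^+ .
\end{equation}
The other inequalities in Lemma~\ref{realize} follow by transitivity.

Since $s_{j\pm1}\le2s_j$, formulas \eqref{outer} and \eqref{inner} give $d_0>0$ and $-g_{2j\pm1}(V_1)\asymp\eps^2d_0$. Hence
\[
 d_L=cd_0+g_{2j-1}(V_1),\qquad d_R=cd_0+g_{2j+1}(V_1),\qquad d_M=cd_L+cd_R-rd_0
\]
all equal $d_0(1+O(\eps))$. The internal collisions have positive relative speed, because they result in the negative values \eqref{inner}.

The gap with index $i$, extrapolated from the state before $X$, vanishes at the time $-e^{-h\tau(g_i)}$. For $i=2j$ this is $t_0$, and for odd $i$ it is the time of the preceding internal collision. In \eqref{inner} we have $s_j\ge s_1$ and $s_{j'}\le2s_j$ when $i\le n-1$. We have $s_{j'}\ge s_1$ and $s_j\le2s_{j'}$ when $i\ge2$. Therefore
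\[
 -2\le\tau(g_{2i-1})\le-\tfrac1{30}+o(1)\quad(i\le n-1),\qquad
 \tau(g_{2i-1})\ge-1+\tfrac1{30}+o(1)\quad(i\ge2).
\]
The first bound gives $t_0-t^-\asymp h$. The second concerns the pairs that take part in the preceding layer. Shifted by one layer, it gives $t^+-t_0\gtrsim h$. Following the three gaps through the collisions, we find
\begin{gather*}
 d_L(t_L-t_0)=|g_{2j-1}(V_1)|(t_0-t^-),\qquad d_R(t_R-t_0)=|g_{2j+1}(V_1)|(t_0-t^-),\\
 d_M(t_M-t_0)=cd_L(t_L-t_0)+cd_R(t_R-t_0),
\end{gather*}
where $t^-$ refers to the pair in question. Thus $t_L-t_0$ and $t_R-t_0$ are positive and both of exact order $\eps^2h$, and $t_M-t_0$ is their sum up to a factor $1+O(\eps)$. This proves \eqref{order}. The times converge to $0$.

Now fix $n$ and $r$, and let $(v,y)$ be close to $(V_1,V_2)$. Choose the small number $t_*$ for which $y+t_*v$ has no spectral component along $V_1$. By Proposition~\ref{spec}, the vectors
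\[
 \lambda_1^{-\ell}M^\ell v,\qquad\lambda_2^{-\ell}M^\ell(y+t_*v)
\]
stay close to $V_1$ and $V_2$, uniformly in $\ell\ge0$. The conditions just verified are finitely many strict inequalities within three consecutive layers. They are unchanged by a shift of time and by positive rescaling of either vector. They therefore hold in every layer, and the collision times converge to $t_*$, uniformly near $(V_1,V_2)$.

Fix a time $\bar t$ as in Lemma~\ref{realize} at which the unperturbed trajectory has no collision. The finite set of collisions before $\bar t$ is locally constant in $(v,y)$. The state at $\bar t$ is thus an invertible linear function of $(v,y)$, and these states fill an open set. Adding an arbitrary position and velocity of the centre of mass completes the proof.
\end{proof}

\subsection{Impact on a small cluster}
We first show that a small group of particles is never forced to collapse. The proof uses the crossing computation of \cite{MY}.

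\begin{lemma}\label{notforced}
Let $c^{k-1}>\eps$, and suppose that $u\in\R^k$ has only one outcome $z$. Then every sequence $F_{i_m}\cdots F_{i_1}u$ in which each index occurs infinitely often reaches $z$ in finitely many steps.
\end{lemma}
\begin{proof}
We show by induction on $k$ that $u$ is constant if $z$ is constant. We may assume $z=0$. By Lemma~\ref{limits}, every $u'\in\RR(u)$ has the outcome $0$. Hence $P_{k-1}(u')\ge0$, that is, $u'_k\le0$. Let $u'$ be any outcome of $u$ for the indices $2,\dots,k-1$. Then $u'_2\le\dots\le u'_k\le0$ and $u_1=u'_1=\sum_{i\ge2}|u'_i|$. Suppose $u_1>0$, and apply $F_1,\dots,F_{k-1}$ to $u'$ in this order. Inductively, each of them acts as a collision, and the velocity passed to position $i$ is at least
\[
 c^{i-1}u_1-\eps\sum_{l\ge2}|u'_l|\ge(c^{k-1}-\eps)u_1>0 .
\]
For $i=k$ this is a contradiction. Thus $u_1=0$ and $u'=0$. The only outcome of $(u_2,\dots,u_k)$ is therefore zero, and the induction hypothesis gives $u=0$.

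For general $z$, divide the particles into the blocks on which $z$ is constant. The sequence converges to $z$, so eventually the velocities in different blocks lie in disjoint ordered intervals. Collisions inside the blocks preserve these intervals. From then on each block, taken alone, has a single outcome, which is constant. By the first step each block is already constant.
\end{proof}

We read words in the order in which their collisions occur, and write $T_\omega$ for the corresponding product. A word is \emph{reduced} if a letter $i\pm1$ occurs between any two occurrences of $i$. Every word of actual collisions is reduced, since $g_i$ stays negative after a collision at $i$ until a neighbour collides. The next lemma recovers a reduced word from the signs of the $g_i$, as in the numbers game of Mozes \cite{Mz}.

\begin{lemma}\label{words}
Let $r<7-4\sqrt3$ and $u_1>\dots>u_k$. If $\omega,\omega'$ are reduced and $T_\omega u=T_{\omega'}u$, then the two words differ only by exchanges of consecutive letters $i,j$ with $|i-j|\ge2$.
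\end{lemma}
\begin{proof}
Call $j$ \emph{final} in a word if it occurs and no letter $j\pm1$ follows its last occurrence. Let $d_j$ be the value of $g_j$ just before that occurrence. Since $c^2>4r$, there is $\theta\in(0,c)$ with $\theta=c-r/\theta$. We prove three assertions by induction along a reduced word. All $d_j$ are positive. We have $g_j=-rd_j$ if $j$ is final, and $g_j>0$ otherwise. If a neighbour $i$ of $j$ has occurred and $j$ has not occurred since, then $g_j\ge\theta d_i$.

The next letter $i$ is not final, so $d=g_i>0$. Let $j=i\pm1$. If $g_j>0$, its new value exceeds $cd\ge\theta d$. If $j$ is final, the third assertion gives $d\ge\theta d_j$, and the new value is $cd-rd_j\ge\theta d$. No $g_l$ with $l\ne i$ decreases. This completes the induction.

If $\omega$ is empty, all $g_i$ are positive and $\omega'$ is empty too. Otherwise the last letter $i$ of $\omega$ has $g_i<0$, so it is final in $\omega'$. It can be moved to the end of $\omega'$ by the allowed exchanges, which do not change the product. Cancel the invertible map $T_i$. The shorter words are reduced, and induction on the length concludes the proof.
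\end{proof}

\begin{proposition}\label{two}
Let $N\ge3$, let $r$ be transcendental, and suppose $c^N>\eps$. Then $(1,0,\dots,0)\in\R^{N+1}$ has at least two outcomes.
\end{proposition}
\begin{proof}
The collisions at $1,\dots,N$ give the vector $(u,c^N)$ with $u=(\eps,\eps c,\dots,\eps c^{N-1})$. Every outcome $z$ of $u$ has entries at most $\eps$, so $(z,c^N)$ is an outcome of the original vector. Suppose that $u$ has only one outcome. As $u$ is strictly decreasing, we can begin with a collision at $1$ or at $2$. Lemma~\ref{notforced} gives finite reduced words $\omega$ and $\omega'$, beginning with $1$ and $2$ respectively, such that $T_\omega u=T_{\omega'}u$. Both sides are polynomials in $r$ with rational coefficients. Since $r$ is transcendental, the identity also holds for coefficients below $7-4\sqrt3$. This contradicts Lemma~\ref{words}, because its exchanges preserve the relative order of the letters $1$ and $2$.
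\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,\textup{(ii)}]
The collapse is given by Proposition~\ref{stable}. Restrict its data to a small open ball, and add a particle on the left that is faster than the centre of mass of the other $N$. Place it so far away that it arrives after their collapse. The cluster moves freely until this impact. Up to a change of frame and a positive factor, the incoming velocities are $(1,0,\dots,0)$. Since $c^N\to e^{-\pi}$ and $\eps\to0$, Proposition~\ref{two} gives two outcomes for large $N$. Each is nondecreasing and is followed by free motion for all time. We obtain two solutions for every datum in an open set. Further particles can be placed on the right, with increasing velocities larger than all the others. They never collide.
\end{proof}

\begin{remark}
The two parts of the theorem compare the same two sizes. One is the smallest cluster that forms for a set of data of positive measure. The other is the smallest cluster that absorbs every impact. For $r\le\sqrt5-2$ the first is at least the second. For $r\in\mathcal I_N$ the first is at most $(\pi+o(1))/\eps$, whereas the crossing computation shows that an absorbing cluster of $k$ particles must satisfy $c^k\le\eps$. We do not know whether uniqueness fails on a set of positive measure for every $r$ close to one.
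\end{remark}

\appendix
\section{Construction and compactness}\label{construction}
\begin{proposition}\label{exist}
For every $0<r<1$, each datum has a solution on $[0,\infty)$. If a sequence of data converges, any corresponding solutions have a subsequence whose positions converge locally uniformly to a solution with the limiting datum.
\end{proposition}
\begin{proof}
The union of an increasing chain of solutions on intervals $[0,T)$ is a solution. By Zorn's lemma there is a maximal one, where we allow $T=0$. The proof of Lemma~\ref{free} gives $|v|\le|v^0|$, so $\mu_i([0,t])=P_i(v^0)-P_i(v(t))$ is bounded. If $T<\infty$, the limits $x(T)$ and $v(T-)$ exist. Lemma~\ref{limits} provides an outcome of $v(T-)$ for $I(T)$. Free motion with this velocity stays in $K$ for a positive time, which contradicts maximality.

Let $x^m$ be solutions with convergent data. The functions $P_i(v^m)$ are monotone and uniformly bounded. By Helly's theorem, along a subsequence, $v^m$ converges to a right-continuous function $v$ at all positive continuity points of $v$. The positions converge locally uniformly and the measures converge vaguely. This gives \eqref{sol}, including the condition on the supports.

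Fix $t>0$ and a small $h$ such that $t\pm h$ are continuity points. For large $m$, all contacts of $x^m$ during $[t-h,t+h]$ have indices in $I(t)$. The relation
\[
 v^m(t')\in\RR_{I(t)}(v^m(t-h))
\]
then holds for all $t'$ in this interval. Indeed it passes to left limits by closedness, across jumps by transitivity, and to slightly later times by Lemma~\ref{free}. Take $t'=t+h$, let $m\to\infty$ and then $h\to0$. Closedness gives \eqref{jump}. At $t=0$ use the initial velocities in place of $v^m(t-h)$.
\end{proof}

\section{The spectrum of the collision word}\label{spectrum}
We prove Proposition~\ref{spec}. Throughout, $r$ lies between $\rBM(N)$ and the value $r^+$ at which $\eps=0.999\,\pi/N$. At $\rBM(N)$ we have $\eps/c=\sin(\pi/N)$. In particular $\eps\asymp1/n$. We put $C_m=\cos(m\pi/n)$, and omit the index of $C_m$ and $s_m$ when it is fixed.

\subsection{Fourier reduction}
For odd $j\le n$ write $(u_{2j-1},u_{2j},u_{2j+1},u_{2j+2})$ as
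\[
 S_j(1,1,1,1)+w_j(1,1,-1,-1)+\sigma_j(1,-1,1,-1)+\delta_j(1,-1,-1,1).
\]
For $j=n$ only the first two entries are present, and we set $w_n=\sigma_n=0$. Put $\alpha_i=g_{2i-1}/2$. Then $\alpha_j=\sigma_j+\delta_j$, $\alpha_{j+1}=\sigma_j-\delta_j$ and $g_{2j}=2(w_j-\sigma_j)$. The map $T_{2j}$ sends $(w_j,\sigma_j)$ to $(\eps w_j+c\sigma_j,cw_j+\eps\sigma_j)$, and $T_{2j-1}T_{2j+1}$ multiplies $\sigma_j$ and $\delta_j$ by $-r$. Thus $X_j$ acts by
\begin{equation}\label{vertex}
 (S,w,\sigma,\delta)\longmapsto(S,\,-Rw+\kappa\sigma,\,-r\kappa w-\tilde R\sigma,\,r^2\delta),
\end{equation}
where
\[
 R=r^2-2\eps^3,\qquad\tilde R=r^2+2r\eps^3,\qquad\kappa=2\eps^2c,\qquad R\tilde R+r\kappa^2=r^4 .
\]
The last pair is idle in $X$. In the auxiliary map $M_0=MT_{N-1}^2$, formula \eqref{vertex} applies at $j=n$ as well.

For odd $m<n$, the \emph{mode} $m$ is the space of vectors with
\[
 (S_j,\delta_j)=(S,\delta)\cos(mj\pi/n),\qquad(w_j,\sigma_j)=(w,\sigma)\sin(mj\pi/n).
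\]
These spaces are orthogonal, and $|u|^2=n(S^2+w^2+\sigma^2+\delta^2)$ on each. Their orthogonal complement consists of the constants and of the vector with all $\delta_j=1$ and all other coordinates zero. The latter is an eigenvector of $M_0$ with eigenvalue $r^2$. By the addition formulas, $J$ acts on the mode $m$ by
\[
 (S,w,\sigma,\delta)\longmapsto(CS+sw,\ sS-Cw,\ C\sigma-s\delta,\ -s\sigma-C\delta).
\]
Hence $M_0$ preserves the mode, where its characteristic polynomial is
\begin{equation}\label{Phi}
\begin{gathered}
 \Phi_m(\lambda)=H_mG_m+r\kappa^2(1-C\lambda)(C\lambda+r^2),\\
 H_m=\lambda^2-(1+R)C\lambda+R,\qquad G_m=(C\lambda+r^2)(C\lambda+\tilde R)+s^2\lambda^2 .
\end{gathered}
\end{equation}
In \eqref{Phi}, the term $r^2$ in the two factors $C\lambda+r^2$ is the multiplier of $\delta$ in \eqref{vertex}.

Let $e=e_{N-1}-e_N$ and $\eta=r^{-2}-1$. Then $Mu=M_0(u+\eta\,\alpha_n(u)e)$. The component of $e$ in each mode is $(0,0,0,-2/n)$, and $\alpha_n=-\delta$ there. The determinant formula for a perturbation of rank one gives
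\begin{equation}\label{secular}
 \frac{\det(\lambda-M)}{\det(\lambda-M_0)}=1+\frac{1-r^2}n\Big(2\sum_m\frac{\Psi_m}{\Phi_m}-\frac1{\lambda-r^2}\Big),
\end{equation}
where $\Psi_m=H_m(C\lambda+\tilde R)+r\kappa^2(1-C\lambda)$ is the derivative of $\Phi_m$ with respect to the multiplier of $\delta$. By \eqref{Phi},
\begin{equation}\label{split}
 \frac{\Psi_m}{\Phi_m}=\frac{C\lambda+\tilde R}{G_m}+\frac{r\kappa^2s^2\lambda^2(1-C\lambda)}{G_m\Phi_m}.
\end{equation}

\subsection{Factorization of the dispersion relation}
\begin{lemma}\label{factor}
We have $\Phi_m=Q_m\tilde Q_m$, with real polynomials $Q_m=\lambda^2-p_m\lambda+q_m$ and $\tilde Q_m=\lambda^2+\tilde p_m\lambda+\tilde q_m$ such that
\begin{equation}\label{coeff}
 (p_m,q_m,\tilde p_m,\tilde q_m)=\big((1+r^2)C_m,\ r^2,\ 2r^2C_m,\ r^4\big)+O(\eps^3).
\end{equation}
For $m\ne1$,
\begin{equation}\label{gap}
 q_1-q_m\gtrsim\frac{\eps^5s_m^2}{\eps^2+C_m^2}\gtrsim\eps^7 .
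\end{equation}
At $r=\rBM(N)$ we have $\Phi_1(r)=-16r^2\eps^6$.
\end{lemma}
\begin{proof}
Put $\chi=\eps^2/r$, so that $c^2=r(1+\chi)$ and $1+r^2=r(2+4\chi)$. Expanding \eqref{Phi} gives
\begin{equation}\label{quartic}
 \Phi=\lambda^4-aC\lambda^3+\big(r^3(2+4\zeta_0)-4rc^4C^2\big)\lambda^2+bC\lambda+r^6,
\end{equation}
with $a=4\eps c(1-\eps^2)$, $b=4\eps cr^2(r^2-\eps^2)$ and $\zeta_0=\chi-3\chi^2-4\chi^3$. For $\zeta>0$ set
\[
 q,\tilde q=r^3\big(1+2\zeta\pm2\sqrt{\zeta+\zeta^2}\big),\qquad
 p=\frac{b+aq}{q-\tilde q}\,C,\qquad\tilde p=\frac{b+a\tilde q}{q-\tilde q}\,C .
\]
Then $Q\tilde Q$ and $\Phi$ agree except possibly in the coefficient of $\lambda^2$. From $b+ar^3=8\eps c^2r^3(1-\chi)$ and $b-ar^3=-8\eps^2c^3r^2$ we obtain
\[
 p\tilde p=4rc^4C^2(1+\phi(\zeta)),\qquad
 \phi(\zeta)=\frac{\chi(1-\chi)^2}\zeta-\frac{\chi^2(1+\chi)}{1+\zeta}-1 .
\]
The remaining coefficient therefore agrees exactly when
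\begin{equation}\label{zeta}
 \zeta-\zeta_0=(1+\chi)^2C^2\phi(\zeta).
\end{equation}
We have $\phi(\zeta_0)=\chi+O(\chi^2)$, $\phi(\chi)=-2\chi$, and $-\phi'\asymp1/\chi$ on $[\zeta_0,\chi]$. Thus \eqref{zeta} has a unique solution in this interval. The mean value theorem and implicit differentiation give
\[
 \phi(\zeta)\asymp\frac{\chi^2}{\chi+C^2},\qquad\frac{\mathrm d\zeta}{\mathrm d(C^2)}\asymp\frac{\chi^3}{(\chi+C^2)^2}.
\]
On the same interval $\mathrm dq/\mathrm d\zeta\asymp1/\eps$, and $(q,\tilde q)=(r^2,r^4)$ at $\zeta=\chi$. This proves \eqref{coeff} for $q$ and $\tilde q$. The positive numbers $p/C$ and $\tilde p/C$ have difference $a$ and product $4rc^4(1+\phi)$. The numbers $1+R$ and $r^2+\tilde R$ have difference $a$ and product $4rc^4-r\kappa^2$. Since $|C|\phi=O(\eps^3)$, the rest of \eqref{coeff} follows.

For $m\ne1$ we have $s_m\ge s_2$, and hence $C_1^2-C_m^2\ge s_m^2/2$. Integration of $\mathrm dq/\mathrm d(C^2)$ from $C_m^2$ to $C_1^2$ gives \eqref{gap}. Finally, at $r=\rBM(N)$ we have $c^2C_1=r(1-\chi)$. Then \eqref{quartic} gives
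\[
 r^{-5}\Phi_1(r)=4+4\chi+4\zeta_0-4(1-\chi)^2-16\chi(1-\chi)=-16\chi^3 .\qedhere
\]
\end{proof}

By \eqref{coeff},
\begin{equation}\label{disc}
 p_m^2/4-q_m=4\eps^2-(1+O(\eps))s_m^2+O(\eps^3).
\end{equation}
Both roots of $Q_1$ therefore lie within $\eps/8$ of $r$. For $m\ne1$ we have $s_m\ge3.9\,\eps$. The roots of $Q_m$ are then conjugate, of modulus $\sqrt{q_m}$. They equal $C_m+O(s_m)$, and their imaginary parts have modulus at least $0.8\,s_m\ge3\eps$.

\subsection{The boundary term}
Put $\rho=\sqrt{q_1}-\eps^{15/2}$ and
\[
 U=\{|\lambda-r|\le\eps/2\},\qquad\mathcal D=U\cup\{\rho\le|\lambda|\le1\}.
\]
The map $M$ is a contraction, so it has no eigenvalues of modulus greater than one. We estimate \eqref{split} on $\mathcal D$. Let $D_\pm=|\lambda+r^2e^{\pm\mathrm im\pi/n}|$. Both distances are at least $\eps$, and the larger is at least $r^2s$. By \eqref{coeff},
\[
 |G_m|\asymp|\tilde Q_m|\asymp D_+D_-,\qquad|C\lambda+\tilde R|\lesssim D_++D_- .
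\]
The first term of \eqref{split} is thus $O(D_+^{-1}+D_-^{-1})$, and its sum over $m$ is $O(n\log n)$.

Let $m\ne1$, and let $d\le d'$ be the distances from $\lambda$ to the roots of $Q_m$. Then $|1-C\lambda|\lesssim s+d\lesssim d'$. The second term of \eqref{split} is therefore bounded by a constant times
\begin{equation}\label{second}
 \frac{\eps^4s^2}{d\,D_+^2D_-^2}.
\end{equation}
If $d\ge\eps^2$, this is $O(1)$. If $d<\eps^2$, then $\operatorname{Re}\lambda=(1+r^2)C_m/2+O(\eps^2)$. This happens for $O(1)$ values of $m$, since consecutive $C_m$ differ by at least a multiple of $\eps^2$. For these values both $D_\pm$ are at least a multiple of $\eps+|C|$, and the larger is bounded below by a constant. Moreover $\lambda\notin U$, so \eqref{gap} gives
\[
 d\ge\rho-\sqrt{q_m}\gtrsim\eps^5s^2/(\eps^2+C^2).
\]
Hence \eqref{second} is $O(1/\eps)$ for these $m$, and its sum over all $m\ne1$ is $O(n)$.

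Let $\Delta(\lambda)$ be the right side of \eqref{secular} with the second term of \eqref{split} omitted for $m=1$. We have shown that $\Delta=1+O(\eps\log n)$ on $\mathcal D$. All factors of $\det(\lambda-M_0)$ other than $Q_1$ are nonzero there. The eigenvalues of $M$ in $\mathcal D$, with multiplicity, are consequently the zeros of
\[
 f=Q_1+E,\qquad E=\frac{2(1-r^2)\,r\kappa^2s_1^2\lambda^2(1-C_1\lambda)}{n\,\Delta\,G_1\tilde Q_1}.
\]
On $\mathcal D$ we have $E=O(\eps^4)$. On $U$ we have $|G_1\tilde Q_1|\asymp1$ and $|1-C_1\lambda|\lesssim\eps$, so $E=O(\eps^9)$. Cauchy's estimate gives $E'=O(\eps^8)$ for $|\lambda-r|\le\eps/4$. Outside this smaller disc, and on its boundary, $|Q_1|\ge\eps^2/64$. By Rouch\'e's theorem $f$ has exactly two zeros in $\mathcal D$, both in the smaller disc.

The function $f$ is real on $[r-\eps/4,r+\eps/4]$ and positive at the endpoints. Its minimum there depends continuously on $r$. At $r=\rBM(N)$, Lemma~\ref{factor} gives $f(r)=-(4+o(1))\eps^6<0$. At $r=r^+$ the minimum is positive by \eqref{disc}. Let $r_N$ be the first value above $\rBM(N)$ at which the minimum vanishes. At $r_N$ there is a double zero $\lambda_*$, and
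\[
 \lambda_*^2-q_1=\lambda_*Q_1'(\lambda_*)-Q_1(\lambda_*)=-\lambda_*E'(\lambda_*)+E(\lambda_*)=O(\eps^8).
\]
It follows that $\lambda_*>\rho$, whereas all other eigenvalues have modulus less than $\rho$. Also $\lambda_*=r+O(\eps^3)$ and $p_1=2\lambda_*+O(\eps^8)$, so \eqref{disc} gives $\eps N=\pi+O(\eps)$. For $r$ slightly below $r_N$ the two zeros are real and distinct. By continuity of the spectrum, a sufficiently short interval $\mathcal I_N$ with right endpoint $r_N$ has the spectral properties in Proposition~\ref{spec}.

\subsection{The eigenvectors}
Let $\mathcal V$ be the orthogonal complement, among vectors of sum zero, of the $(S,w)$-plane of the mode $1$. It contains $e$. Let $M_0^{\mathcal V}$ be the compression of $M_0$ to $\mathcal V$. Let $M_1$ be obtained from $M_0$ by replacing $(R,\tilde R,\kappa)$ with $(r^2,r^2,0)$. It preserves $\mathcal V$ and differs there from $M_0^{\mathcal V}$ by $O(\eps^2)$ in norm.

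On the variables $\alpha_1,\dots,\alpha_n$, the map $M_1$ is $r^2$ times a signed permutation. The permutation is the cycle
\[
 n\to1\to n-1\to3\to n-3\to\dots\to n-2\to2\to n,
\]
and every step except the first has sign $-1$. For $\lambda\in U$ its resolvent is $O(1/\eps)$. On the $(S,w)$-plane of a mode $m\ne1$, the characteristic polynomial is $\lambda^2-(1+r^2)C\lambda+r^2$. Its roots obey the bounds stated after \eqref{disc}, so its modulus on $U$ is at least a multiple of $(s+|\lambda-C|)^2$. The adjugate is $O(s+|\lambda-C|)$. A Neumann series now gives
\begin{equation}\label{resolvent}
 \|(\lambda-M_0^{\mathcal V})^{-1}\|=O(1/\eps),\qquad\lambda\in U .
\end{equation}

Put $\beta=r^2/\lambda$ and $Z=(\lambda-M_1)^{-1}M_1e$. The product of the signs around the cycle is $+1$, because $n$ is odd. Summing the geometric series gives
\begin{equation}\label{Z}
 \alpha_i(Z)=\pm\frac{\beta^l}{1-\beta^n}\qquad\text{for some }l=l(i)\in\{1,\dots,n\}.
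\end{equation}
The mean of $Z$ on each pair is zero. Its entries are bounded on $U$, so $|Z|=O(\sqrt n)$. For $\tilde Z=(\lambda-M_0^{\mathcal V})^{-1}M_0^{\mathcal V}e$, estimate \eqref{resolvent} gives
\[
 |\tilde Z-Z|=|(\lambda-M_0^{\mathcal V})^{-1}(M_0^{\mathcal V}-M_1)(Z+e)|=O(\eps^{1/2}).
\]

Let $V$ be an eigenvector of $M$ with eigenvalue $\lambda\in U$, and let $(S,w)$ be its first two coordinates in the mode $1$. Project the eigenvalue equation onto $\mathcal V$ and solve the rank-one equation for $\alpha_n(V)$. The component of $V$ in $\mathcal V$ is found to be
\begin{equation}\label{component}
 w\Big(W+\frac{\eta\,\alpha_n(W)}{1-\eta\,\alpha_n(\tilde Z)}\,\tilde Z\Big).
\end{equation}
Here $W$ is the solution for $M_0$. It lies in the mode $1$ and has coordinates
\[
 \sigma=-L(C_1\lambda+r^2),\qquad\delta=Ls_1\lambda,\qquad L=r\kappa/G_1(\lambda).
\]
If $w=0$, the equation for $w$ reduces to $s_1S=0$, and $V=0$. We may therefore normalize $w=1$.

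The forms $g_{2j}$ with $j$ odd and the forms $\alpha_i$ do not involve $S$. By \eqref{component}, their values at $V_1$ and $V_2$ are the values at $\lambda_1$ and $\lambda_2$ of functions that are holomorphic on $U$ and real on its diameter. Since $\alpha_n(W)=-L\lambda s_1$, these functions satisfy
\begin{align}
 g_{2j}&=2s_j\big(1+O(\eps^2)\big),\label{hol1}\\
 -\alpha_i&=L\Big(\lambda s_{j'}+r^2s_j+\eta\lambda s_1\big(\alpha_i(Z)+O(\eps^{1/2})\big)\Big),\label{hol2}
\end{align}
with $j,j'$ in \eqref{hol2} as in Proposition~\ref{spec}. We have $L=(1+o(1))\eps^2/2$ and $s_j+s_{j'}\ge s_1$. This proves the first formulas in \eqref{outer} and \eqref{inner}.

By the mean value theorem, $\tau(g)$ is the value of $\lambda\,\partial_\lambda\log|g|$ at a point between $\lambda_2$ and $\lambda_1$. There $\lambda=r+O(\eps^2)$, and differentiation of the error terms costs a factor $O(1/\eps)$ by Cauchy's estimate. Thus \eqref{hol1} gives $\tau(g_{2j})=O(\eps)$. Since $\lambda\,\partial_\lambda\log L=-1+o(1)$, formula \eqref{hol2} gives
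\[
 \tau(g_{2i-1})=-1+\frac{s_{j'}+\vartheta_is_1}{s_j+s_{j'}}+o(1),\qquad\vartheta_i=\eta\lambda\,\partial_\lambda\alpha_i(Z).
\]
It remains to bound $\vartheta_i$. We have $\eta n\to2\pi$ and $\beta^l=e^{-\xi}+o(1)$, where $\xi=\pi l/n$. Put $\xi_0=\pi/(e^\pi-1)<0.142$. Differentiating \eqref{Z}, we obtain
\[
 |\vartheta_i|=\frac{2(\xi+\xi_0)e^{-\xi}}{1-e^{-\pi}}+o(1)\le\frac{2e^{\xi_0-1}}{1-e^{-\pi}}+o(1).
\]
The last constant is less than $0.89$. This proves \eqref{inner} and completes the proof of Proposition~\ref{spec}.\qed

\end{document}
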